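\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\skw}{\mathrm{skw}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title{Weak solutions in conservative form to the Ericksen--Leslie system\\ equipped with the Oseen--Frank energy}
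\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the full Ericksen--Leslie system on the three-dimensional torus, with Frank constants that are not all equal. Every initial state of finite energy is shown to admit global weak solutions. The director has unit length, the Ericksen stress appears in divergence form, and no Young measure or defect measure is needed. The energy balance can be prescribed, with an arbitrarily small excess over the initial energy, and the velocity is smooth outside a countable set of times. A dense set of initial states admits infinitely many Leray--Hopf solutions. The proof is a convex integration in the director, based on the fact that unequal Frank constants allow a torque to be amplified along a thin logarithmic neck. It also shows that weak Oseen--Frank equilibria are closed under weak convergence if and only if the three constants coincide.
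\end{abstract}

\tableofcontents

\section{Introduction}

The Ericksen--Leslie system describes a nematic liquid crystal by a velocity $v$ and a unit vector field $d$, the director. Its energy law bounds $\nabla d$ in $L^2$, while the elastic stress and the elastic torque are quadratic in $\nabla d$. Neither is weakly continuous in this class. This is the obstacle to a global existence theory in three dimensions.

Global weak solutions are known if the constraint $|d|=1$ is replaced by a penalization \cite{linliu}, and in two dimensions \cite{llw,hongxin,wangwang}. For local strong solutions of the full model we refer to \cite{wangwang,hlw}. The three-dimensional results on global weak solutions concern the simplified system with one elastic constant. Lin and Wang \cite{linwang} treat directors with values in a hemisphere (see also \cite{bn}). Kortum and Wang \cite{kw} treat axisymmetric data without swirl and record the case of general data as open. Examples of non-uniqueness are given in \cite{ghl}.

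For the Oseen--Frank energy, Lasarzik constructed measure-valued solutions \cite{masswertig} and proved their weak-strong uniqueness \cite{weakstrong}. In \cite{diss}, which is the starting point of this article, he showed that their expectations are dissipative solutions, that is, functions obeying a relative energy inequality in place of the momentum equation. Energy-variational solutions \cite{lr} are a related concept. These notions were introduced because no functions solving the equations themselves were known for general data.

We construct such functions for every finite-energy initial state, provided that the Frank constants are not all equal, as is the case in real materials (Theorem~\ref{thm:main}). The energy inequality from time zero holds up to an arbitrarily small excess, and it holds exactly for a dense set of data (Corollary~\ref{cor:LH}). We also address the question, discussed in \cite[Section~6]{diss}, of how selective the measure-valued Euler--Lagrange equation is. For unequal constants, \emph{every} smooth director field is a weak limit of weak equilibria (Theorem~\ref{thm:flex}).

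The proof has two parts. In the first, we remove errors in both balance laws at an energy cost proportional to their $L^1$ norm. Around each wire of a fine array, the director runs along a great circle as a function of the logarithm of the distance to the wire. Such a neck carries a torque from the bulk to the wire. With one constant the size of the torque is conserved. With unequal constants it can be made to decrease by a fixed factor on the way in, so that repetition removes any error in the director equation. Very long necks carry almost no torque and act as lines under tension. They remove the error in the momentum equation.

In the second part, we construct approximate solutions whose errors are small in $L^1$ at \emph{every} time. We add a weak dry friction, mollify the resulting solution, and project it back to the sphere. The projection creates point defects. Their energy is controlled uniformly in time by a random perturbation, selected with the Lov\'asz local lemma.

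Several ideas come from elsewhere. Iterating on a stress error with a prescribed energy is the method of De~Lellis and Sz\'ekelyhidi \cite{dls}. Theorem~\ref{thm:main} and Corollary~\ref{cor:LH} are analogous to results for the Euler equations by Wiedemann \cite{wied} and by Sz\'ekelyhidi and Wiedemann \cite{sw}. Our wires play the role of Mikado flows \cite{ds}, and their scaling is that of Cioranescu and Murat \cite{cm}. Logarithmic geodesic necks are familiar from almost harmonic maps \cite{parker}. Rivi\`ere \cite{riviere} built wild harmonic maps by repeatedly inserting concentrated structures. Projection from a generic point goes back, in this context, to Hardt, Kinderlehrer and Lin \cite{hkl}, and our commutator estimates are of the type found in \cite{dl,cet}.

Section~\ref{sec:model} describes the model, and Section~\ref{sec:results} the solution concepts and the results. The two parts of the proof occupy Sections~\ref{sec:remove} and~\ref{sec:sub}. They are combined in Section~\ref{sec:proof}.

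\subsection{Notation}

We work on $\T=\R^3/\Z^3$. The norm of $L^p(\T)$ is $\|\cdot\|_p$, and $\|\cdot\|_1$ also denotes the total variation of a measure. We use the conventions $(\nabla v)_{ij}=\partial_jv_i$ and $(\di T)_i=\partial_jT_{ij}$. The symmetric and skew parts of $\nabla v$ are $A_v$ and $\Omega_v$. They satisfy
\begin{equation}\label{eq:curlA}
\partial_k(\Omega_v)_{ij}=\partial_j(A_v)_{ik}-\partial_i(A_v)_{jk}.
\end{equation}
We put $[a]b=a\times b$ and $\Pi_w=|w|^2\mathrm{Id}-w\otimes w$.

For a vector field $f$ of mean zero, let $\cR f=2A_u-(\di u)\mathrm{Id}$ with $u=\Delta^{-1}f$. Then $\cR f$ is symmetric and $\di\cR f=f$. The operator $\cR$ is compact on $L^1$ and bounded from $H^{-1}$ to $L^2$, and $\cR\di$ is bounded on $L^{3/2}$.

A \emph{tolerance} on an open set of times is a positive continuous function on that set. Inequalities between spatial norms and tolerances are meant at each time. We write $a\lesssim b$ for $a\le Cb$.

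\section{Model}\label{sec:model}

\subsection{Governing equations}

We consider the system of \cite{diss} without external force:
\begin{equation}\label{eq:EL}
\begin{gathered}
\partial_tv+\di(v\otimes v+T^E-T^L)+\nabla p=0,\qquad \di v=0,\\
d\times(N+\lambda A_vd+q)=0,\qquad |d|=1.
\end{gathered}
\end{equation}
With the free energy density $F(d,P)$ evaluated at $P=\nabla d$,
\[
N=\partial_td+(v\cdot\nabla)d-\Omega_vd,\qquad q=F_d-\di F_P,\qquad T^E=\nabla d^TF_P .
\]
The Leslie stress is
\begin{align*}
T^L={}&\mu_1(d\cdot A_vd)\,d\otimes d+\mu_4A_v+(\mu_5+\mu_6)(d\otimes A_vd)_\sym\\
&+(\mu_2+\mu_3)(d\otimes N)_\sym+\lambda(d\otimes A_vd)_\skw+(d\otimes N)_\skw .
\end{align*}
We assume Parodi's relation $\lambda=\mu_2+\mu_3$, together with $\mu_4>0$, $\mu_1+\lambda^2\ge0$ and $\mu_5+\mu_6\ge\lambda^2$. Put
\begin{gather*}
g=N+\lambda\Pi_dA_vd,\qquad h=\Pi_dq,\qquad L(d,g)=\lambda(d\otimes g)_\sym+(d\otimes g)_\skw,\\
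\sigma_d(A)=(\mu_1+\lambda^2)(d\cdot Ad)\,d\otimes d+\mu_4A+(\mu_5+\mu_6-\lambda^2)(d\otimes Ad)_\sym .
\end{gather*}
Then $T^L=\sigma_d(A_v)+L(d,g)$, and the director equation reads $g+h=0$. The energy and the dissipation are
\[
E=\tfrac12\|v\|_2^2+\F(d),\qquad \F(d)=\int_\T F(d,\nabla d),\qquad D=\int_\T\sigma_d(A_v):A_v+|g|^2 .
\]

\subsection{The Oseen--Frank energy}

For $K_1,K_2,K_3>0$, the Oseen--Frank density is
\[
\tfrac12K_1(\di d)^2+\tfrac12K_2(d\cdot\curl d)^2+\tfrac12K_3|d\times\curl d|^2 .
\]
Let $K_0=\min_iK_i$. The integral of $\tr(\nabla d)^2-(\di d)^2$ vanishes for every periodic $H^1$ field. Adding $K_0/2$ times this expression therefore changes neither the energy nor the weak form of \eqref{eq:EL}. We thus take
\[
2F(d,\nabla d)=K_0|\nabla d|^2+(K_1-K_0)(\di d)^2+(K_2-K_0)(d\cdot\curl d)^2+(K_3-K_0)|d\times\curl d|^2 ,
\]
also when $|d|\ne1$. This is a positive definite quadratic form in $\nabla d$. Expanding it shows that, for unit fields $d_n\rightharpoonup d$ in $H^1$,
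\begin{equation}\label{eq:convex}
\F(d_n)\ge\F(d)+\tfrac12K_0\|\nabla(d_n-d)\|_2^2+o(1).
\end{equation}
For $w\in H^1\cap L^\infty$ we write $\av{q,w}=\int F_P:\nabla w+F_d\cdot w$.

The density is frame indifferent: $F(Od,OPO^T)=F(d,P)$ for $O\in O(3)$. Differentiating this relation gives, for every smooth skew field $\Omega$,
\begin{equation}\label{eq:frame}
\av{q,\Omega d}=\int T^E:\Omega+\int(F_P)_{ik}\,d_j\,\partial_k\Omega_{ij}.
\end{equation}
The last integral is linear in $\nabla d$, and so it passes to weak $H^1$ limits of unit fields.

\section{Solvability concepts and main results}\label{sec:results}

\subsection{Weak solutions}

Let $\mathcal X$ be the set of $(v_0,d_0)\in L^2\times H^1$ with $\di v_0=0$ and $|d_0|=1$, with the metric of $L^2\times H^1$.

\begin{definition}[Weak solution]
A weak solution on a time interval is a weakly continuous map $(v,d)$ from that interval to $\mathcal X$ with the following properties. The fields $\nabla v$ and $N$ belong to $L^2_{\rm loc}(L^2)$, the momentum equation in \eqref{eq:EL} holds in distributions, and for almost every $t$
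\[
\int g\cdot(\psi\times d)+\av{q,\psi\times d}=0\qquad\text{for all }\psi\in C^\infty(\T;\R^3).
\]
A weak solution on $[0,\infty)$ is a \emph{Leray--Hopf solution} if $E(t)+\int_s^tD\le E(s)$ for $s=0$ and for almost every $s>0$, and all $t\ge s$.
\end{definition}

These are the equations defining a measure-valued solution in \cite{diss}, with oscillation measure $\delta_{\nabla d}$ and with vanishing concentration and defect measures.

\begin{theorem}\label{thm:main}
Suppose that $K_1,K_2,K_3$ are not all equal. Let $(v_0,d_0)\in\mathcal X$ and $\eps>0$. There exist
\begin{itemize}
\item a countable, closed, unbounded set $\cT\subset[0,\infty)$ containing $0$,
\item a continuous function $\kappa:[0,\infty)\to[0,\eps]$ with $\kappa(0)=0$,
\item a velocity field $v$ which is smooth on $\T\times([0,\infty)\setminus\cT)$,
\end{itemize}
with the following property. For every continuous function $e\ge\kappa$ there is a director $d$ such that $(v,d)$ is a weak solution on $[0,\infty)$ with initial state $(v_0,d_0)$, and
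\[
E(t)+\int_0^tD=E(0)+e(t)\quad(t\notin\cT),\qquad
E(t)+\int_0^tD\le E(0)+\kappa(t)\quad(t\in\cT).
\]
\end{theorem}

If $e(0)=0$, the initial state is attained strongly, by \eqref{eq:convex}. If $e$ is constant, the energy equality holds between any two times outside $\cT$.

\begin{corollary}\label{cor:LH}
If $K_1,K_2,K_3$ are not all equal, the initial states that admit infinitely many Leray--Hopf solutions are dense in $\mathcal X$.
\end{corollary}

A \emph{weak equilibrium} is a unit field $d\in H^1$ with $\av{q,\psi\times d}=0$ for all smooth $\psi$.

\begin{theorem}\label{thm:flex}
The set of weak equilibria is sequentially weakly closed in $H^1$ if and only if $K_1=K_2=K_3$. If the constants are not all equal, then:
\begin{enumerate}
\item[(i)] Every smooth unit field is a weak $H^1$ limit of weak equilibria.
\item[(ii)] Let $(v,d)$ be any smooth pair on $\T\times[0,T]$ with $\di v=0$, $|d|=1$ and $\int v\,dx$ constant. There are weak solutions $(v,d_j)$ on $[0,T]$ with $d_j=d$ at $t=0$ and $t=T$, such that $d_j$ is bounded in $L^\infty(H^1)$ and converges to $d$ in $C([0,T];L^2)$.
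\end{enumerate}
\end{theorem}

\begin{remark}[Scope]
We do not prove that \emph{every} initial state has a Leray--Hopf solution. The excess in Theorem~\ref{thm:main} is arbitrarily small but positive, which is also why the theorem does not conflict with weak-strong uniqueness. The existence results do not cover the one-constant case or Dirichlet boundary conditions.
\end{remark}

\subsection{Subsolutions}

\begin{definition}[Subsolution]
A subsolution on an open set $I\subset(0,\infty)$ is a triple $(v,d,R)$ such that:
\begin{itemize}
\item $v\in C^\infty(\T\times I)$ is solenoidal, and $R\in C(I;L^1)$ is a symmetric matrix field;
\item $d\in C(I;H^1\cap W^{2,1})\cap C^1(I;L^2)$ is a unit field, smooth on an open set $\mathcal O\subset\T\times I$ all of whose time slices have full measure;
\item for some distribution $p$,
\[
\partial_tv+\di\Sigma(v,d)+\nabla p=\di R,\qquad \Sigma(v,d)=v\otimes v+T^E-\sigma_d(A_v)+L(d,h).
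\]
\end{itemize}
Its \emph{residuals} are $R$ and the tangent field $r=g+h\in C(I;L^1)$.
\end{definition}

A subsolution with vanishing residuals solves \eqref{eq:EL}.

\section{Removal of the residuals}\label{sec:remove}

Constants in the statements of this section depend only on the material constants.

\subsection{The effective metric on a meridian}

We use the coordinates $\Psi(z)=(\cos z_2\sin z_1,\ \sin z_2,\ \cos z_2\cos z_1)$ for $|z_2|<\pi/2$, and put $\iota=(1,0)$. Write
\[
F(\Psi(z),\Psi'(z)Z)=\tfrac12a(z)Z:Z,
\]
where $a(z)$ is symmetric and positive definite on $\R^{2\times3}$. If $z$ depends only on $X=(x_1,x_2)$, we regard $\nabla z$ as a $2\times3$ matrix with vanishing last column. For $d=\Psi(z)$,
\begin{equation}\label{eq:chart}
\Psi'(z)^Th=\mathcal E(z):=-\di(a(z)\nabla z)+\tfrac12\partial_za(z)\nabla z:\nabla z,\qquad T^E=\nabla z^T(a(z)\nabla z).
\end{equation}
The reflection $x_2\mapsto-x_2$ acts on points, vectors and matrices, and on $z$ by $z_2\mapsto-z_2$. It preserves $F$. We call a field \emph{equivariant} if it commutes with this reflection.

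Let $(\rho,\alpha)$ be polar coordinates for $X$. For $\theta\in\R$ put $a_\theta=a(\theta\iota)$ and
\[
m(\theta)=\min_\chi\fint a_\theta Z:Z\,d\alpha>0,\qquad Z=-\iota\otimes e_\rho+\partial_\alpha\chi\otimes e_\alpha .
\]
The minimum is taken over periodic $\R^2$-valued functions $\chi(\alpha)$ of mean zero. The minimizer $\chi_\theta$ is unique, hence equivariant. Denoting the corresponding matrix by $Z_\theta$, we have
\begin{equation}\label{eq:cell}
\partial_\alpha\big((a_\theta Z_\theta)e_\alpha\big)=0,\qquad
\fint(a_\theta Z_\theta)e_\rho=-m(\theta)\iota,\qquad
\fint\partial_za(\theta\iota)Z_\theta:Z_\theta=m'(\theta)\iota .
\end{equation}
The first identity is the Euler--Lagrange equation, and it shows that $\chi_\theta(\alpha)$ is smooth in both variables. The first components of the other two follow by testing it with $\chi_\theta$ and by differentiating the minimum. Their second components vanish by equivariance. Consequently $\zeta_\theta=-\iota\log\rho+\chi_\theta(\alpha)$ satisfies
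\begin{equation}\label{eq:fund}
\nabla\zeta_\theta=Z_\theta/\rho,\qquad -\di(a_\theta\nabla\zeta_\theta)=2\pi m(\theta)\iota\,\delta_0\quad\text{in }\R^2 .
\end{equation}

\begin{lemma}\label{lem:m}
The function $m$ is $\pi$-periodic. It is constant only if $K_1=K_2=K_3$.
\end{lemma}

\begin{proof}
Let $\mathcal A(\xi)$ be the symbol of the operator in \eqref{eq:fund}. As a quadratic form on vectors $w$ orthogonal to $n=\Psi(\theta\iota)$, it equals
\[
K_1(w\cdot\xi)^2+K_2(w\cdot n\times\xi)^2+K_3(n\cdot\xi)^2|w|^2 .
\]
Its eigenvectors are $\Pi_n\xi$ and $n\times\xi$, with eigenvalues $K_i|\Pi_n\xi|^2+K_3(n\cdot\xi)^2$ for $i=1,2$. Away from the origin, $\hat\zeta_\theta=2\pi m\mathcal A^{-1}\iota$. The rotational average of $\zeta_\theta$ is $-\iota\log\rho$, whose transform is $2\pi\iota/|\xi|^2$. Hence $1/m=\fint\iota\cdot\mathcal A(e_\rho)^{-1}\iota\,d\alpha$.

Put $u=\sin^2\theta$, $c=\cos^2\alpha$ and $b_i=K_3/K_i-1>-1$. Partial fractions and the identity $\fint(1+bc)^{-1}d\alpha=(1+b)^{-1/2}$ give, for $0<u<1$,
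\[
\frac1m=\fint\frac1{1-uc}\Big(\frac{(1-u)c}{K_1(1+b_1uc)}+\frac{1-c}{K_2(1+b_2uc)}\Big)d\alpha
=\frac1{K_3u}\Big(\sqrt{1+b_2u}-\frac{1-u}{\sqrt{1+b_1u}}\Big).
\]
Suppose that $m$ is constant, and continue this identity analytically in $u$. If $b_1\ne0$, only the last term is unbounded near $u=-1/b_1\neq1$, which is impossible. So $b_1=0$. Then $\sqrt{1+b_2u}$ is affine, so $b_2=0$.
\end{proof}

\subsection{Logarithmic necks}

Let $(v,d,R)$ be a subsolution and let $Q\Subset\mathcal O$ be open and convex. Let $Y:\overline Q\to\R^2$ be smooth, with $\partial_tY+(v\cdot\nabla)Y=0$ and $\nabla Y$ of rank two. Let the smooth unit field $\tau$ span $\ker\nabla Y$, and suppose that it is nowhere parallel to $d$. Then there are smooth fields $O\in SO(3)$ and $\theta\in(0,\pi)$ with $Oe_3=\tau$ and $O\Psi(\theta\iota)=d$. Put
\[
B=(\nabla YOe_1,\nabla YOe_2)^{-1}\in\R^{2\times2},\qquad c=2\pi/|\det B| .
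\]
Let $\gamma(x,t,s)$ be a smooth real function on $Q\times\R$, and write $\gamma'=\partial_s\gamma$. Assume that $\gamma=\theta$ at $s=0$, that $\gamma'=0$ for $s\ge1$, and that $\gamma\equiv\theta$ for $(x,t)$ outside a compact subset of $Q$. Define
\begin{gather*}
f=-\sqrt{m(\gamma)}\,\partial_s\big(\sqrt{m(\gamma)}\,\gamma'\big),\\
\mathfrak p=c\,m(\theta)\gamma'(0)\,O\partial_1\Psi(\theta\iota),\qquad
\mathfrak f=c\int_0^1|f|\,ds,\qquad \mathfrak e=\frac c2\int_0^1m(\gamma)\gamma'^2\,ds .
\end{gather*}
Here $\mathfrak p$ is the torque taken from the bulk, $\mathfrak f$ is the torque left near the wires, and $\mathfrak e$ is the energy density of the necks.

\begin{lemma}\label{lem:neck}
There are subsolutions $(v,d_n,R_n)$ with the same set $\mathcal O$ such that, uniformly in $t$ as $n\to\infty$,
\begin{align}
\|r_n-r+\mathfrak p\|_1&\le\|\mathfrak f\|_1+o(1),\label{eq:n1}\\
\|R_n-R+\mathfrak e\,\tau\otimes\tau\|_1&\le C(\|\mathfrak f\|_1+\|\mathfrak p\|_1)+o(1),\label{eq:n2}\\
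\F(d_n)-\F(d)=\|\mathfrak e\|_1+o(1),&\qquad\|\nabla(d_n-d)\|_2^2\le C\|\mathfrak e\|_1+o(1),\label{eq:n3}\\
\|d_n-d\|_2+\|N_n-N\|_2&=o(1).\label{eq:n4}
\end{align}
Moreover $d_n=d$ outside $Q$, and $R_n=R$ at times at which the slice of $Q$ is empty.
\end{lemma}

\begin{proof}
\emph{Step 1: one neck.} Freeze $(x,t)$. Put $\eta=n^{-2}$, $s=-\eta\log\rho$ and
\[
z^0=\gamma(s)\iota+\eta\gamma'(s)\chi_{\gamma(s)}(\alpha)+\eta^2\tilde\chi(s,\alpha),
\]
with $\tilde\chi$ to be chosen. Then $\nabla z^0=\eta\rho^{-1}(\gamma'Z_\gamma+O(\eta))$. For any matrix function $J(s,\alpha)$,
\[
\di(J/\rho)=\rho^{-2}\big(\partial_\alpha(Je_\alpha)-\eta\,\partial_s(Je_\rho)\big).
\]
So the term of order $\eta\rho^{-2}$ in $\mathcal E(z^0)$ vanishes, by \eqref{eq:cell}. The coefficient of $\eta^2\rho^{-2}$ is
\[
-\partial_\alpha\big(\mathcal A(e_\alpha)\partial_\alpha\tilde\chi+j\big)+\partial_s\big(\gamma'(a_\gamma Z_\gamma)e_\rho\big)+\tfrac12\gamma'^2\,\partial_za\,Z_\gamma:Z_\gamma ,
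\]
where $\mathcal A$ is the symbol of $a_\gamma$, and $j(s,\alpha)$ does not involve $\tilde\chi$. By \eqref{eq:cell}, the mean of this expression over $\alpha$ is $(-\partial_s(m\gamma')+\frac12m'\gamma'^2)\iota=f\iota$. Since $\mathcal A(e_\alpha)$ is positive definite, there is a unique periodic $\tilde\chi$ of mean zero for which the expression equals its mean. This $\tilde\chi$ is smooth and equivariant, and it vanishes on intervals where $\gamma'=0$. Thus
\begin{equation}\label{eq:Ez}
\mathcal E(z^0)=\eta^2\rho^{-2}\big(f\iota+O(\eta)\big).
\end{equation}
Here and below, $O(\eta)$ inside such a bracket is $\eta$ times a smooth function of $(x,t,s,\alpha,\eta)$ that vanishes for $s\ge1$. Note that $z^0$ is constant for $\rho\le e^{-1/\eta}$.

\emph{Step 2: an array of necks.} Put $X=By$ with $y\in\R^2/\Z^2$. Let $\zeta^{\rm per}$ be the $B\Z^2$-periodic solution of
\[
-\di(a_\theta\nabla\zeta^{\rm per})=m(\theta)\iota\,(2\pi\delta_0-c),
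\]
normalized so that the smooth function $\zeta^{\rm per}-\zeta_\theta$ vanishes at $X=0$. Fix a cutoff $\beta\in C_c^\infty((-\frac12,\frac12)^2)$ equal to $1$ near $0$. Define
\[
z=\theta\iota+\eta\gamma'(0)\zeta^{\rm per}+\beta(y)\big(z^0-\theta\iota-\eta\gamma'(0)\zeta_\theta\big),\qquad
d_n=O\Psi(z)\big|_{y=nY(x,t)} .
\]
Where $\beta=1$ we have $z=z^0+\eta\gamma'(0)(\zeta^{\rm per}-\zeta_\theta)$, and the second summand is $O(\eta\rho)$. Away from $y=0$ we have $z=\theta\iota+\eta\gamma'(0)\zeta^{\rm per}+O(\eta^2)$, with all derivatives. In particular, $d_n$ is smooth on $Q$ and equals $d$ near $\partial Q$.

We call derivatives in $(x,t)$ at fixed $y$ \emph{slow}, and derivatives acting through $nY$ \emph{fast}. By the choice of $B$, the fast gradient is $n\nabla_X$ in the frame $O$. By frame indifference, the purely fast terms in $h$ and $T^E$ are therefore $n^2$ times those in \eqref{eq:chart}, rotated by $O$. The slow derivatives of $s$, $\alpha$ and $\log\rho$ are bounded. So the slow derivatives of $O\Psi(z)$ are bounded, and they converge to those of $d$ locally uniformly in $y\ne0$. Terms with exactly one fast derivative are $O(1/(n\rho))$.

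Call a field \emph{negligible} if it tends to zero in $L^{3/2}$, uniformly in $t$. This holds for terms of size $O(1/(n\rho))$, and for bounded terms that tend to zero locally uniformly in $y\neq0$. Since $Y$ is transported, $N_n$ contains no fast derivative. This gives \eqref{eq:n4}, and the changes of $g$ and $\sigma_d(A_v)$ are negligible.

A \emph{neck field} with profile $K$ is a field of the form $\beta\eta\rho^{-2}K(x,t,s,\alpha,\eta)$, rotated by $O$ and evaluated at $y=nY$. The profile is required to be smooth and equivariant, compactly supported in $(x,t)\in Q$, and zero for $s\ge1$. Neck fields and their slow derivatives are dominated by functions of $y$ with bounded integral. We may therefore average over the period cells, in local coordinates containing $Y$, with an error $O(1/n)$. Since $\eta\,d\rho/\rho=-ds$, a neck field converges in distributions to its \emph{mean}
\[
c\int_0^1\!\!\fint K|_{\eta=0}\,d\alpha\,ds\qquad\text{(rotated by $O$)}.
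\]
Likewise its $L^1$ norm converges to $\int c\int_0^1\fint|K|_{\eta=0}|\,d\alpha\,ds\,dx$. Both limits are uniform in $t$.

In the purely fast terms, the cross terms between the derivatives of $z^0$ and $\eta\gamma'(0)(\zeta^{\rm per}-\zeta_\theta)$ are $O(\eta/\rho)$. So \eqref{eq:Ez} and the equation for $\zeta^{\rm per}$ give
\[
h_n-h=-\mathfrak p+\beta\eta\rho^{-2}O\big(f\,\partial_1\Psi(\gamma\iota)+O(\eta)\big)+\text{negligible}.
\]
This proves \eqref{eq:n1}. Up to negligible terms, the change of $F$ is a scalar neck field $\pi_n$ with profile $\frac12\gamma'^2a_\gamma Z_\gamma:Z_\gamma+O(\eta)$. Its mean is $\mathfrak e$. Together with the coercivity of $F$, this proves \eqref{eq:n3}.

\emph{Step 3: the mean stress.} In the same way,
\[
\Sigma(v,d_n)-\Sigma(v,d)=\pi_n\mathrm{Id}+K_n-L(d,\mathfrak p)+\text{negligible},
\]
where $K_n$ is a neck field with profile
\[
\gamma'^2S_\gamma+f\,L\big(\Psi(\gamma\iota),\partial_1\Psi(\gamma\iota)\big)+O(\eta),\qquad
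S_\theta=Z_\theta^T(a_\theta Z_\theta)-\tfrac12(a_\theta Z_\theta:Z_\theta)\mathrm{Id}.
\]
The entries $(3,1)$ and $(3,2)$ of $S_\theta$ vanish. The upper $2\times2$ block of $\rho^{-2}S_\theta$ is the energy-momentum tensor of the solution $\zeta_\theta$. It is therefore divergence free away from the origin, and it is homogeneous of degree $-2$. By Euler's identity, each of its rows has the form $\nabla^\perp(H(\alpha)/\rho)$, where $H$ depends linearly on the row. As $\nabla(H/\rho)=\rho^{-2}\partial_\alpha(He_\alpha)$, this block has mean zero over $\alpha$.

It follows that the weak limit $M$ of $K_n-L(d,\mathfrak p)$ satisfies
\[
M=b\otimes\tau+O(\mathfrak f+|\mathfrak p|),\qquad b\cdot\tau=-\mathfrak e .
\]
By \eqref{eq:frame}, the skew part of $\Sigma(v,d_n)-\Sigma(v,d)$ tends to zero in distributions. Hence $M$ is symmetric, and
\begin{equation}\label{eq:M}
|M+\mathfrak e\,\tau\otimes\tau|\le C(\mathfrak f+|\mathfrak p|).
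\end{equation}

\emph{Step 4: a symmetric residual.} Call two fields \emph{equivalent} if the divergence of their difference is the sum of a field bounded in $L^\infty(L^1)$ and the divergence of a negligible field. The following two operations on a matrix neck field preserve its fast divergence. They therefore produce equivalent fields.
\begin{itemize}
\item[(A)] Changing the third column of the profile.
\item[(B)] Adding $\nabla_X^\perp(\beta\eta\rho^{-1}H(s,\alpha))$ to a row, where $H=0$ for $s\ge1$. The term containing $\nabla\beta$ is negligible, and the term containing $\partial_sH$ has a profile of order $\eta$.
\end{itemize}
By Step 3, these operations remove $\gamma'^2S_\gamma$ and leave an equivariant profile $K$ of size $C|f|+O(\eta)$.

By equivariance, $K_{12}-K_{21}$ is odd in $\alpha$. So it equals $\partial_\alpha k$ for a periodic function $k$ of mean zero. Let $u=\beta\eta\rho^{-1}k\,e_\alpha$. In the matrix with rows $\nabla^\perp u_1$ and $\nabla^\perp u_2$, the entries $(1,2)$ and $(2,1)$ differ by $\di_Xu$. Up to a negligible term, this is $\beta\eta\rho^{-2}\partial_\alpha k$. Subtracting that matrix makes the upper block symmetric. Operation (A) then makes the whole profile symmetric. Thus $K_n$ is equivalent to a symmetric neck field $K_n^s$, with mean $\bar K^s$, and
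\[
\|K^s_n\|_1+\|\bar K^s\|_1\le C\|\mathfrak f\|_1+o(1).
\]
Put
\[
W_n=\Sigma(v,d_n)-\Sigma(v,d)-\pi_n\mathrm{Id}-M-K_n^s+\bar K^s,\qquad
R_n=R+M+K_n^s-\bar K^s+\cR\di W_n .
\]
Then $(v,d_n,R_n)$ is a subsolution. Up to the divergence of a negligible field, $\di W_n$ is bounded in $L^1$ and tends to zero in distributions, uniformly in $t$. The mapping properties of $\cR$ give $\sup_t\|\cR\di W_n\|_1\to0$. With \eqref{eq:M}, this proves \eqref{eq:n2}.
\end{proof}

\subsection{Reduction of the torque and of the stress}

For the rest of this section the Frank constants are not all equal.

\begin{proposition}\label{prop:steps}
There is $\vartheta<1$ with the following property. Let $(v,d,R)$ be a subsolution on $I$ and let $\delta$ be a tolerance. In each of the two cases below there is a subsolution $(v,d',R')$ that satisfies $\|d'-d\|_2+\|N'-N\|_2\le\delta$ and the stated estimates.
\begin{enumerate}
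\item[(a)] $\|r'\|_1\le\vartheta\|r\|_1+\delta$ and
\[
\|R'-R\|_1+|\F(d')-\F(d)|+\|\nabla(d'-d)\|_2^2\le C\|r\|_1+\delta .
\]
\item[(b)] For a given symmetric positive semidefinite $M\in C(I;L^1)$,
\[
\|r'-r\|_1+\|R'-R+M\|_1+\Big|\F(d')-\F(d)-\int\tr M\Big|\le\delta,\qquad
\|\nabla(d'-d)\|_2^2\le C\int\tr M+\delta .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
A \emph{cell} is an open dyadic cube in the variables $(x,t+x_1)$, with $x\in(0,1)^3$, whose closure lies in $\mathcal O$. Because of the tilt, every time slice of the boundary of a cell is a null set. Up to a set with null slices, $\mathcal O$ is a countable disjoint union of cells. By Dini's theorem, the slices of finite subunions have measure tending to one, locally uniformly in $t$. The fields $r(t)$ and $M(t)$ are locally equi-integrable. So we can choose disjoint cells, locally finite in time, outside which these fields have $L^1$ norm below any given tolerance. After approximation and subdivision we may also assume that $M$ is constant on each cell. There it is a sum of three terms $\mu\,\tau_0\otimes\tau_0$ with $\mu\ge0$ and $|\tau_0|=1$.

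We treat the cells, and these terms, one after another with summable errors. It therefore suffices to consider one cell $Q$ and a constant $\delta$. In (a) the aim is then $\|r'-r+r1_Q\|_1\le\vartheta\|r1_Q\|_1+\delta$, with the other quantities bounded by $C\|r1_Q\|_1+\delta$. In (b) we have $M=\mu\,\tau_0\otimes\tau_01_Q$.

Subdivide $Q$ into small cells $Q'$ with centres $(x_0,t_0)$. On each of them we apply Lemma~\ref{lem:neck} with data of the following form. Choose $O_0\in SO(3)$ and $\Lambda>0$. Let $Y$ consist of the first two components of $\Lambda O_0^Ta$, where $a(x,t)$ is the position at time $t_0$ of the trajectory of $v$ through $(x,t)$. The rotation $O_0$ will be chosen so that $O=O_0$ at the centre, where also $c=2\pi\Lambda^2$. Put
\[
\gamma=\theta+\varphi(x,t)\big(\gamma_*(s)-\gamma_*(0)\big),\qquad \gamma_*(0)=\theta(x_0,t_0),
\]
with $\varphi\in C_c^\infty(Q';[0,1])$. The sets $Q'\cap\{\varphi<1\}$ can be given arbitrarily small slices, while $\mathfrak p,\mathfrak f,\mathfrak e$ are bounded independently of $\varphi$. On $\{\varphi=1\}$ these three functions are uniformly close to their values at the centre, once the subdivision is fine. It remains to arrange those values.

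(a) By Lemma~\ref{lem:m} there are $\theta_0\in(0,\pi)$, $\theta_1>\theta_0$ and $\vartheta<1$ such that $m\le\vartheta^2m(\theta_0)$ near $\theta_1$. Fix a nondecreasing $\gamma_*$ with $\gamma_*(0)=\theta_0$ as follows. The speed $\sqrt{m(\gamma_*)}\,\gamma_*'$ is a positive constant until $\gamma_*$ is near $\theta_1$. It then decreases to zero before $s=1$, while $\gamma_*$ stays near $\theta_1$. For this profile
\[
\int_0^1|f|\,ds\le\vartheta\,m(\theta_0)\gamma_*'(0).
\]
Skip the cells with $r(x_0,t_0)=0$. On the others, choose $O_0$ to map $\Psi(\theta_0\iota)$ to $d(x_0,t_0)$ and $\partial_1\Psi(\theta_0\iota)$ to the direction of $r(x_0,t_0)$. Choose $\Lambda$ so that $\mathfrak p=r$ at the centre. There we have $\mathfrak f\le\vartheta|r|$ and $\mathfrak e\le C|r|$. Now \eqref{eq:n1}--\eqref{eq:n4} give (a).

(b) Choose $O_0e_3$ close to $\tau_0$, at a distance from $\pm d(x_0,t_0)$ that is bounded below independently of the subdivision. This determines $O_0$ and $\theta(x_0,t_0)$. Fix a nonzero $b\in C_c^\infty(0,1)$ and solve $\sqrt{m(\gamma_*)}\,\gamma_*'=k\,b(s)$, where the large number $k$ is fixed before subdividing. Then $\mathfrak p=0$, and $\mathfrak f\le C\mathfrak e/k$ at the centre. Choose $\Lambda$ so that $\mathfrak e=\mu$ there. Now \eqref{eq:n1}--\eqref{eq:n4} give (b).
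\end{proof}

\subsection{Iteration}

\begin{proposition}\label{prop:iter}
There is $c_0>0$ with the following property. Let $(v,d,R)$ be a subsolution on $I$. Let $G\in C(I)$ satisfy
\[
\|R\|_1+\|r\|_1\le c_0G,\qquad \inf_{I\cap[t,\infty)}G>0\quad\text{for all }t\in I.
\]
For every tolerance $\delta$ there is $\tilde d\in C(I;H^1)$ such that $(v,\tilde d)$ is a weak solution on each component of $I$, and
\[
\|\tilde d-d\|_2+|\tilde D-D|\le\delta,\qquad
\F(\tilde d(t))-\F(d(t))+\int_{I\cap(0,t)}(\tilde D-D)=G(t).
\]
\end{proposition}

\begin{proof}
We construct subsolutions $(v,d_k,R_k)$, beginning with the given one. Put
\[
G_k=G-\F(d_k)+\F(d)-\int_{I\cap(0,t)}(D_k-D).
\]
We maintain the inequalities
\begin{equation}\label{eq:ind}
\|R_k\|_1+\|r_k\|_1\le c_02^{-k}G,\qquad |G_k-2^{-k}G|\le2^{-k-2}G .
\end{equation}
Apply Proposition~\ref{prop:steps}(a) $j$ times, where $\vartheta^j\le\frac14$. With small tolerances, the result $(v,d',R')$ satisfies
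\[
\|r'\|_1\le\tfrac13c_02^{-k}G,\qquad \|R'\|_1+|\F(d')-\F(d_k)|+\|\nabla(d'-d_k)\|_2^2\le Cc_02^{-k}G .
\]
Put $M=R'+(|R'|+p(t))\mathrm{Id}$, where $p$ is defined by
\[
\F(d')-\F(d_k)+\int\tr M=G_k-2^{-k-1}G .
\]
The right-hand side lies between $2^{-k-2}G$ and $2^{-k}G$. So $p\ge0$ if $c_0$ is small, and $M$ is positive semidefinite. Apply Proposition~\ref{prop:steps}(b), and absorb $(|R'|+p)\mathrm{Id}$ into the pressure. This defines $(v,d_{k+1},R_{k+1})$, with $\|R_{k+1}\|_1+\|r_{k+1}-r'\|_1$ below any given tolerance.

Since $v$ is smooth and $\|N_k\|_2$ is locally bounded, $|D_{k+1}-D_k|$ can also be kept below any tolerance. We keep it below $2^{-k-4}e^{-t}\inf_{I\cap[t,\infty)}G$. Then \eqref{eq:ind} holds for $k+1$.

We have $\|\nabla(d_{k+1}-d_k)\|_2^2\le C2^{-k}G$. The increments of $d_k$ and $N_k$ in $L^2$, and those of $D_k$, can be taken summable with sum at most $\delta$. Hence $d_k\to\tilde d$ in $H^1$ and $N_k\to\tilde N$ in $L^2$, locally uniformly on $I$. Moreover $R_k\to0$ and $h_k=r_k-g_k\to-\tilde g$ in $L^1$. Both equations pass to the limit, and $G_k\to0$ gives the energy identity.
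\end{proof}

\begin{remark}\label{rem:static}
If $v=0$ and $d$, $R$, $G$ do not depend on $t$, the whole section applies with the time variable deleted. Cells are then cubes in space, and $Y$ is affine. The limit $\tilde d$ is a weak equilibrium with $\F(\tilde d)=\F(d)+G$.
\end{remark}

\section{Construction of subsolutions}\label{sec:sub}

In this section constants may also depend on an upper bound $E_*$ for the initial energy.

We first write the equations in a form that can be mollified. For an $\R^3$-valued field $w$, evaluate $q$, $F_P$ and $T^E$ at $w$, and put
\begin{align*}
\Gamma(v,w)&=\Omega_vw-\Pi_w\big((v\cdot\nabla)w+\lambda A_vw+q\big),\\
\Sigma^s(v,w)&=v\otimes v+T^E_\sym-\sigma_w(A_v)+\lambda(w\otimes\Pi_wq)_\sym+J(w).
\end{align*}
The symmetric field $J(w)$ is defined by
\[
\int J:A=-\int(F_P)_{ik}w_j(\partial_jA_{ik}-\partial_iA_{jk})\qquad\text{for symmetric test fields }A.
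\]
We have $w\cdot\Gamma(v,w)=0$ for smooth $w$. For unit fields with the regularity of a subsolution, \eqref{eq:curlA} and \eqref{eq:frame} give
\begin{equation}\label{eq:symform}
\di\Sigma=\di\Sigma^s,\qquad r=\partial_td-\Gamma(v,d).
\end{equation}
Put $U=(v,\nabla w)$. By the product rule, every component of $\cN=(\Gamma,\Sigma^s)$ is a finite sum of terms
\begin{equation}\label{eq:structure}
\partial_k\big(c(w)U_i\big)\qquad\text{and}\qquad c(w)U_iU_j
\end{equation}
with polynomials $c$. This defines $\cN(v,d)$ as a distribution for every $(v,d)\in\mathcal X$.

\subsection{The system with dry friction}

\begin{proposition}\label{prop:friction}
Let $(v_0,d_0)\in\mathcal X$ and $0<\eps<1$. There are $T\in(0,1]$, a weakly continuous map $(v,d):[0,T]\to\mathcal X$ starting at $(v_0,d_0)$, and a continuous function $\delta:[0,T]\to[0,\eps]$ vanishing exactly at $0$, such that:
\begin{enumerate}
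\item[(i)] $E(t)+\int_0^tD\le E(0)$ and $\|U(t)-U(0)\|_2\le\delta(t)$ for all $t$, where $U=(v,\nabla d)$;
\item[(ii)] $H=\|A_v\|_\infty+\|N\|_\infty$ is locally integrable on $(0,T]$;
\item[(iii)] there are weak-$*$ measurable families of measures $r(t)$ and $R(t)$, with $R$ symmetric and $\|r\|_1+\|R\|_1\le\delta$ almost everywhere, such that
\[
\partial_td=\Gamma(v,d)+r,\qquad \partial_tv+\di\Sigma^s(v,d)+\nabla p=\di R .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: approximation.} Let $\mathcal V_n$ be the space of pairs $(\varphi,\psi)$ of $\R^3$-valued trigonometric polynomials of degree at most $n$, with $\di\varphi=0$. Put $j(\varphi,\psi)=\|A_\varphi\|_\infty+\|\psi\|_\infty$. Mollifying this seminorm on $\mathcal V_n$ with a narrow even kernel gives a smooth convex function $j_n$ with
\[
|j_n'(x)y|\le j(y),\qquad j_n'(x)x\ge\max\{0,\,j(x)-1/n\}.
\]
We seek $(v,\omega)(t)\in\mathcal V_n$, with $v(0)$ the projection of $v_0$. The director is defined by $d(X(t,a),t)=O(t,a)d_0(a)$, where
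\[
\partial_tX=v(X),\qquad\partial_tO=(\Omega_v+[\omega])(X)\,O,\qquad X(0,a)=a,\quad O(0,a)=\mathrm{Id}.
\]
Thus $|d|=1$ and $N=\omega\times d$. We require, for all $(\varphi,\psi)\in\mathcal V_n$,
\begin{equation}\label{eq:galerkin}
\int\partial_tv\cdot\varphi+\mathcal P(\varphi,\psi)+\frac1n\int\omega\cdot\psi+t\,j_n'(v,\omega)(\varphi,\psi)=0,
\end{equation}
where
\[
\mathcal P(\varphi,\psi)=\int\big(\sigma_d(A_v)-v\otimes v-T^E\big):\nabla\varphi+\int g\cdot(\psi\times d+\lambda A_\varphi d)+\av{q,\Omega_\varphi d+\psi\times d}.
\]
After the substitution $x=X(t,a)$, all integrals are smooth functions of $(v,\omega)$ and of $(X,O)\in C^1\times C^1$. The equations with $\varphi=0$ are strongly monotone in $\omega$, so they determine $\omega$ as a smooth function of $(t,v,X,O)$. We obtain a locally Lipschitz ordinary differential equation for $(v,X,O)$.

The same substitution gives $\frac d{dt}\F(d)=\av{q,\Omega_vd+\omega\times d}-\int T^E:\nabla v$. Testing \eqref{eq:galerkin} with $(v,\omega)$ therefore yields
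\[
\frac{dE}{dt}+D+\frac1n\|\omega\|_2^2+t\,j_n'(v,\omega)(v,\omega)=0 .
\]
So the solution $(v_n,d_n)$ exists on $[0,1]$.

\emph{Step 2: the limit.} The energy identity and Korn's inequality bound $\nabla v_n$ and $N_n$ in $L^2(L^2)$, and $\partial_td_n$ in $L^2(L^1)$. By \eqref{eq:galerkin}, each Fourier coefficient of $v_n$ is bounded in $H^1(0,1)$. Along a subsequence, $(v_n,d_n)(t)$ converges weakly in $L^2\times H^1$ for every $t$, to a weakly continuous limit $(v,d)$. Moreover $v_n\to v$ in $L^2(L^2)$ and $d_n\to d$ in $C(L^2)$.

Lower semicontinuity gives the energy inequality and $\int_0^1tH\,dt<\infty$. By \eqref{eq:convex}, $U(t)\to U(0)$ in $L^2$ as $t\to0$, and
\[
\limsup_n\|\nabla(d_n-d)(t)\|_2^2\lesssim E(0)-E(t).
\]
By \eqref{eq:frame}, the only term of $\mathcal P$ that may fail to converge is $\int T^E:([\psi]-A_\varphi)$. Fatou's lemma and density now give
\begin{equation}\label{eq:ineq}
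\Big|\int_0^1\Big(\mathcal P(\varphi,\psi)-\int v\cdot\partial_t\varphi\Big)dt\Big|\le\int_0^1\delta_0\,j(\varphi,\psi)\,dt,\qquad\delta_0=t+C\big(E(0)-E(t)\big),
\end{equation}
for all smooth test fields with $\di\varphi=0$ and compact support in time. Note that $\delta_0(t)\to0$ as $t\to0$.

\emph{Step 3: the residuals.} Take $\varphi=0$. For almost every $t$,
\[
\Big|\int g\cdot(\psi\times d)+\av{q,\psi\times d}\Big|\le\delta_0\|\psi\|_\infty .
\]
This holds first for smooth $\psi$ and then, by mollification, for $\psi\in H^1\cap L^\infty$. The choice $\psi=d\times\zeta$ with smooth $\zeta$ gives the first equation in (iii).

Next take $\psi=0$ in \eqref{eq:ineq}. The choice $\zeta=A_\varphi d$ above allows us to replace $\int g\cdot A_\varphi d$ by $-\av{q,\Pi_dA_\varphi d}$, with an error at most $\delta_0\|A_\varphi\|_\infty$. So the action of $\partial_tv+\di\Sigma^s$ on $\varphi$ is bounded by $C\int\delta_0\|A_\varphi\|_\infty dt$. The Hahn--Banach theorem in $L^1(\delta_0\,dt;C(\T))$ gives a symmetric $R$ with $\|R\|_1\lesssim\delta_0$.

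Finally, let $\delta$ be a continuous majorant of $C\delta_0(t)+\|U(t)-U(0)\|_2$ with $\delta(0)=0$, and take $T$ small.
\end{proof}

\subsection{Regularization}

\begin{proposition}\label{prop:reg}
Let $(v,d)$, $T$ and $\delta$ be as in Proposition~\ref{prop:friction}, and let $\eps'>0$. There is a subsolution $(\bar v,\bar d,\bar R)$ on $(0,T)$ with
\begin{gather*}
\|\bar R\|_1+\|\bar r\|_1+|\bar E-E|\le C\delta,\qquad \int_0^T|\bar D-D|\le\eps',\\
\|\bar v-v\|_{H^{-1}}+\|\bar d-d\|_2\le\min\{t,T-t\}.
\end{gather*}
The constant $C$ depends only on the material constants and on $E_*$.
\end{proposition}

\begin{proof}
\emph{Step 1: scales.} Choose a smooth function $\tilde H\ge1$ on $(0,T)$ with $\int_0^T(H-\tilde H)_+\le1$. Let $\eps_1\in(0,1)$ be a small number. Choose a smooth function $\ell>0$ on $(0,T)$ with $\ell+|\ell'|$ below a sufficiently small tolerance. Specifically, we require
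\[
\ell\ll\min\{t,T-t,\delta^2\},\qquad|\ell'|\le\delta,\qquad\ell\tilde H+|\ell'|\le\eps_1 .
\]
By (i), we can also require, for $|y|\le2\ell$ and all sets $\mathcal S$ with $|\mathcal S|\le\sqrt\ell$,
\begin{equation}\label{eq:equi}
\|U_y-U\|_2\le3\delta,\qquad\|U\|_{L^2(\mathcal S)}\le2\delta .
\end{equation}
Here $U_y=U(\cdot-y)$. Splitting according to whether $|f|\le\sqrt\ell$, we deduce
\begin{equation}\label{eq:small}
\|f\|_\infty\lesssim1\ \text{ and }\ \|f\|_2\lesssim\ell\qquad\Longrightarrow\qquad\|f\,U_y\|_2\lesssim\delta .
\end{equation}
Define a new clock $\theta(t)$ by $\theta'=(\tilde H^2+(\ell'/\ell)^2)^{1/2}$. Then $\ell\theta'\le\eps_1$. Since $\ell\to0$ at both ends, $\theta$ maps $(0,T)$ onto $\R$.

\emph{Step 2: mollification.} Let $\av{\cdot}$ denote convolution in $x$ with a radial mollifier $\phi_\ell$ supported in $B_{\ell(t)}$. Put $\bar v=\av v$, $w=\av d$ and $V=\av U$. For $|y|\le\ell$,
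\[
\|d_y-w\|_2\lesssim\ell,\qquad\|U_y-V\|_2+\ell\|\nabla V\|_2\lesssim\delta,\qquad|\nabla^kw|\lesssim\ell^{-k}.
\]
For a polynomial $c$, \eqref{eq:small} gives
\[
\|\av{c(d)U_i}-c(w)V_i\|_2+\|\av{c(d)U_iU_j}-c(w)V_iV_j\|_1\lesssim\delta .
\]
Moreover,
\[
\nabla\big(\av{c(d)U_i}-c(w)V_i\big)=\int\nabla\phi_\ell(y)\big(c(d_y)-c(w)\big)(U_y-V)_i\,dy+\big(\av{c'(d)\nabla d}-c'(w)\nabla w\big)V_i ,
\]
and the right-hand side has $L^1$ norm $\lesssim\delta$. By \eqref{eq:structure}, it follows that $\|\av{\cN(v,d)}-\cN(\bar v,w)\|_1\lesssim\delta$. We also have $\|\partial_\ell\av d\|_2+\|\partial_\ell\av v\|_{H^{-1}}\lesssim1$. Define the symmetric field
\[
S=\av{\Sigma^s(v,d)-R}-\ell'\cR\partial_\ell\av v .
\]
Then (iii) yields
\begin{equation}\label{eq:moll}
\partial_t\bar v+\di S+\nabla\bar p=0,\qquad\|S-\Sigma^s(\bar v,w)\|_1+\|\partial_tw-\Gamma(\bar v,w)\|_1\lesssim\delta .
\end{equation}

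Put $\nu=1-|w|^2=\int\phi_\ell(y)|d_y-w|^2dy$. We have $\nabla\nu=2(\av{\nabla d^Td}-\nabla w^Tw)$ and $\partial_t\nu=-2w\cdot(\partial_tw-\Gamma(\bar v,w))$. The preceding estimates therefore give
\begin{equation}\label{eq:nu}
\|\nu\|_2\lesssim\ell,\qquad\|\nabla\nu\|_2+\|\nabla^2\nu\|_1+\|\partial_t\nu\|_1\lesssim\delta .
\end{equation}
From \eqref{eq:structure} we also obtain the pointwise bound
\begin{equation}\label{eq:pointwise}
|\partial_tw|+|\bar v|/\ell+|\nabla\bar v|\lesssim\ell^{-2}+\ell^{-3}\mu_t(B_{2\ell}(x)),
\end{equation}
where $\mu_t=|U|^2dx+|r|$. This measure gives mass $\lesssim\delta$ to sets of measure $\lesssim\ell^2$.

Let $\cD=\partial_t+\bar v\cdot\nabla-\Omega_{\bar v}$. Since $\di v=0$,
\[
\cD w-\av N-\ell'\partial_\ell\av d=\int\Big(\phi_\ell(y)\big((\Omega_v)_y-\Omega_{\bar v}\big)+\nabla\phi_\ell(y)\cdot(\bar v-v_y)\,\mathrm{Id}\Big)(d_y-w)\,dy .
\]
Because $\phi_\ell$ is radial, the large bracket vanishes when $v$ is an infinitesimal rigid motion. Korn's and Poincar\'e's inequalities on $B_\ell(x)$ thus give
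\begin{equation}\label{eq:korn}
\big|\cD w-\av N-\ell'\partial_\ell\av d\big|^2(x)\lesssim\fint_{B_\ell(x)}|A_v|^2\ \fint_{B_\ell(x)}|d-w(x)|^2 .
\end{equation}
By dominated convergence, $\cD w\to N$ and $\nabla\bar v\to\nabla v$ in $L^2(\T\times(0,T))$ as $\eps_1\to0$. Furthermore, on each interval $J_k^+=\{k-1<\theta<k+2\}$, $k\in\Z$,
\begin{equation}\label{eq:rate}
\int_{J_k^+}\Big(\|\cD w\|_\infty+\sum_{i=0}^2\ell^i\|\nabla^iA_{\bar v}\|_\infty\Big)dt\lesssim1 .
\end{equation}

So far $(\bar v,w)\in W^{1,\infty}_{\rm loc}((0,T);C^k)$ for every $k$. We now mollify $\bar v$, $w$ and $S$ in time, using a locally finite partition of unity and very small widths. The terms produced in the first equation of \eqref{eq:moll} by derivatives of the partition are absorbed into $S$ by means of $\cR$. The change of $(\bar v,w)$ is as small as we please in $C(C^3)\cap H^1(C^0)$ on each member of the partition. Up to uniformly small errors, $\partial_tw$ and $S$ are replaced by averages of their values at nearby times. Hence the bounds on $w$ and $V$ and the estimates \eqref{eq:moll}--\eqref{eq:pointwise} and \eqref{eq:rate} persist, with $\mu_t$ replaced by a corresponding average. The change of $\cD w$ can be taken to have norm at most $\eps_1$ in $L^2(0,T;C^0)$. From now on $\bar v$, $w$ and $S$ are smooth, and $|w|\le1$.

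\emph{Step 3: a perturbation in general position.} We claim that there is a smooth field $\xi$ with
\begin{gather}
|\xi|\le\tfrac18,\qquad\ell|\nabla\xi|+\ell^2|\nabla^2\xi|\lesssim1,\qquad|\cD\xi|\lesssim\theta',\label{eq:xi}\\
\int_{B_{2\ell}(x)}|w+\xi|^{-9/4}\lesssim\ell^3\qquad\text{for all }x\text{ and all }t.\label{eq:generic}
\end{gather}
On $J_k^+$ the function $\ell$ is comparable to a number $\ell_k$ with $1/\ell_k\in\mathbb N$. Let $X_k(t,a)$ be the flow of $\bar v$, and let $O_k$ solve $\partial_tO_k=\Omega_{\bar v}(X_k)O_k$. Both start from the identity at the time when $\theta=k$. Only $A_{\bar v}$ changes lengths, and $\nabla^2\bar v$ is controlled by $\nabla A_{\bar v}$ through \eqref{eq:curlA}. So \eqref{eq:rate} and Gronwall's lemma show, on $J_k^+$, that $X_k$ is uniformly bi-Lipschitz and
\[
\ell|\nabla^2X_k|+\ell|\nabla O_k|+\ell^2|\nabla^2O_k|\lesssim1 .
\]
Tile $\T$ by cubes $Q$ of side $\ell_k$ with centres $a_Q$. Let $\beta_Q$ be a standard cutoff, equal to $1$ on $Q$ and supported in the doubled cube. Let $\beta\in C_c^\infty(-1,2)$ equal $1$ on $[0,1]$. Define $\xi=\sum_{k,Q}\xi_{k,Q}$ by
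\[
\xi_{k,Q}(X_k(t,a),t)=\beta(\theta(t)-k)\,\beta_Q(a)\,O_k(t,a)\Big(b_{k,Q}+B_{k,Q}\frac{a-a_Q}{\ell_k}\Big).
\]
The parameters $b_{k,Q}\in\R^3$ and $B_{k,Q}\in\R^{3\times3}$ are independent and uniformly distributed in small closed balls about zero. Each support meets a bounded number of the others. So \eqref{eq:xi} holds if the balls have a sufficiently small fixed radius.

Fix $(k,Q)$ and all the other parameters. Put $J_k=\{k\le\theta\le k+1\}$ and $y=(a-a_Q)/\ell_k$. For $t\in J_k$ and $a\in Q$,
\[
|w+\xi|(X_k(t,a),t)=|f(t,y)+b+By|,\qquad\int_{J_k}\|\partial_tf\|_\infty\,dt\lesssim1,
\]
by \eqref{eq:rate} and \eqref{eq:xi}. For $0<s\le\frac12$, let $\mathfrak m(t,s)$ be the measure of the set of $y$ with $|f+b+By|<s$. The probability that two given points $y,y'$ both lie in this set is at most $Cs^3\min\{1,s^3|y-y'|^{-3}\}$. To see this, first condition on $B$, and then use the constraint on $B(y-y')$. Hence
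\[
\mathbb E\,\mathfrak m(t,s)^2\lesssim s^6\log(1/s).
\]
There are $O(1/s)$ times $t_i$ such that each $f(t,\cdot)$ is uniformly within $s$ of some $f(t_i,\cdot)$. So $\sup_t\mathfrak m(t,s)^2\le\sum_i\mathfrak m(t_i,2s)^2$, and
\[
\mathbb E\sup_{t\in J_k}\mathfrak m(t,s)\lesssim s^{5/2}\sqrt{\log(1/s)} .
\]
Since $\frac94<\frac52$, summation over dyadic $s$ shows that
\[
\Xi_{k,Q}=\sup_{t\in J_k}\fint_Q|w+\xi|^{-9/4}(X_k(t,a),t)\,da
\]
has uniformly bounded expectation.

The Lov\'asz local lemma \cite{el} states the following. Suppose that each of finitely many events has probability at most $p$ and is independent of the family of all but $\Delta$ of the others. If $4p(\Delta+1)\le1$, then with positive probability none of the events occurs.

The events $\{\Xi_{k,Q}>C_1\}$ have a bounded $\Delta$. By Markov's inequality, the lemma applies to every finite subfamily if $C_1$ is large. By Fatou's lemma, the sets $\{\Xi_{k,Q}\le C_1\}$ are closed in the compact product of the parameter balls. They therefore have a common point. This choice of parameters gives \eqref{eq:generic}.

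\emph{Step 4: projection.} Let $\chi$ be a smooth cutoff on $\R^3$, equal to $1$ on $B_{1/2}$ and supported in $B_{3/4}$. Put
\[
u=w+\chi(w)\xi,\qquad\bar d=u/|u|,\qquad\bar R=\Sigma^s(\bar v,\bar d)-S .
\]
We have $|u|\gtrsim|w+\xi|$. By \eqref{eq:generic}, the open set $\mathcal O=\{u\ne0\}$ has slices of full measure, and $|u|^{-2}$ is equi-integrable uniformly in $t$. Approximating $\bar d$ by $u/(|u|^2+s^2)^{1/2}$ shows that its first and second weak derivatives are the pointwise ones. Vitali's theorem gives their continuity in time. By \eqref{eq:symform} and \eqref{eq:moll}, $(\bar v,\bar d,\bar R)$ is a subsolution.

Let $Z=\{|w|<\frac34\}$, and let $Z^+$ be its $2\ell$-neighbourhood in $\T$. For $x\in Z$, Poincar\'e's inequality gives $\int_{B_\ell(x)}|\nabla d|^2\gtrsim\ell$. A covering argument yields $|Z^+|\lesssim\ell^2\int_{Z^+}|\nabla d|^2$. So first $|Z^+|\lesssim\ell^2$, and then, by \eqref{eq:equi},
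\[
|Z^+|\lesssim\ell^2\delta^2 .
\]
By \eqref{eq:generic} and Fubini's theorem, every measure $\mu\ge0$ satisfies
\begin{equation}\label{eq:weight}
\int_Z|u|^{-2}\,\ell^{-3}\mu(B_{2\ell}(x))\,dx\lesssim\mu(Z^+).
\end{equation}

We next show that
\begin{equation}\label{eq:proj}
\|\nabla(\bar d-w)\|_2+\|\partial_t(\bar d-w)\|_1+\|\cN(\bar v,\bar d)-\cN(\bar v,w)\|_1\lesssim\delta .
\end{equation}
On $Z$ we have $|\nabla\bar d|^2+|\nabla^2\bar d|\lesssim\ell^{-2}|u|^{-2}$, and the same bound holds for $w$. Its integral over $Z$ is $\lesssim\delta^2$, and so is that of $|\bar v|^2+|\nabla\bar v|$. Also $|\partial_t\bar d|\lesssim(|\partial_tw|+|\partial_t\xi|)/|u|$, and by \eqref{eq:xi} the field $\partial_t\xi$ obeys the bound \eqref{eq:pointwise}. By \eqref{eq:weight}, the time derivatives contribute at most $C\delta$.

Outside $Z$ we have $\bar d-w=\nu\,c(w)$ with a fixed smooth function $c$. Moreover $\|\nu\nabla V\|_1+\|\nu V\|_2\lesssim\delta$, by \eqref{eq:nu}, \eqref{eq:small} and the bounds on $V$. The product rule and \eqref{eq:nu} now bound $\nabla(\bar d-w)$ in $L^2$ and $\nabla^2(\bar d-w)$ in $L^1$ by $C\delta$. By \eqref{eq:structure}, the same follows for the difference of the values of $\cN$. For the time derivative we use in addition that $|\partial_tw|\lesssim|\nabla V|+|V|^2$, up to an error of $L^1$ norm $\lesssim\delta$. This proves \eqref{eq:proj}.

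The bound on the residuals follows from \eqref{eq:moll} and \eqref{eq:proj}. We also have $\|\bar v-v\|_{H^{-1}}+\|\bar d-d\|_2\lesssim\ell$. With \eqref{eq:small} and \eqref{eq:proj}, this gives $|\bar E-E|\lesssim\delta$.

\emph{Step 5: dissipation.} Normalization commutes with rotations, so $\bar N=\Pi_{\bar d}\cD u/|u|$. We take $\chi$ radial. Outside $Z$ we have $\bar N=\Pi_{\bar d}\cD w/|w|$, and the coefficient of $\cD w$ is bounded and converges in measure to $\Pi_d$ as $\eps_1\to0$. On $Z$ we have $|\bar N|\lesssim(|\cD w|+\theta')/|u|$. By \eqref{eq:korn} and \eqref{eq:weight},
\[
\int_0^T\!\!\int_Z|\bar N|^2\lesssim\int_0^T\!\!\int_{Z^+}\big(|N|^2+|A_v|^2\big)+\eps_1^2\longrightarrow0 .
\]
Hence $\bar N\to N$ in $L^2$ and $\bar D\to D$ in $L^1(0,T)$ as $\eps_1\to0$. It remains to take $\eps_1$ small.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Global existence}

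\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E_*=E(0)$ and assume $\eps<1$. It suffices to obtain $\kappa\le C\eps$.

Apply Proposition~\ref{prop:friction} to the initial state, then to the final state of the resulting piece, and continue by transfinite recursion. By (iii), the concatenation is Lipschitz into $H^{-4}$, with a constant depending only on $E_*$ and the material constants. So if the starting times accumulate at a finite time, the states have a weak limit in $\mathcal X$, and we restart from it. The energy inequality persists by lower semicontinuity. A well-ordered subset of $\R$ is countable, so the recursion covers $[0,\infty)$ after countably many steps.

We obtain a weakly continuous pair $(v^*,d^*)$ with $E^*(t)+\int_0^tD^*\le E(0)$ for all $t$. The set $\cT$ of starting times is countable, closed and unbounded. Put $I=(0,\infty)\setminus\cT$.

On each component $J$ of $I$, apply Proposition~\ref{prop:reg} with $\eps'=\eps\int_Je^{-t}dt$. This gives a subsolution $(\bar v,\bar d,\bar R)$ on $I$. The function
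\[
\|\bar R\|_1+\|\bar r\|_1+|\bar E-E^*|+\int_0^t|\bar D-D^*|
\]
is at most $C\eps$ and tends to zero as $t\to0$. Let $\kappa_0\le C\eps$ be a continuous nondecreasing majorant that vanishes exactly at $0$, and put $\kappa=(2+1/c_0)\kappa_0$.

Given $e\ge\kappa$, define
\[
G(t)=E(0)+e(t)-\bar E(t)-\int_0^t\bar D .
\]
Then $G\ge e-\kappa_0\ge\kappa_0/c_0$. So Proposition~\ref{prop:iter} applies, and we use it with the tolerance $\min\{\operatorname{dist}(t,\cT),e^{-t}\kappa_0(t)\}$. Set $(v,d)=(\bar v,\tilde d)$ on $I$ and $(v,d)=(v^*,d^*)$ on $\cT$. The velocity does not depend on $e$. The energy identity holds on $I$ by the definition of $G$. On $\cT$ we have $E(t)+\int_0^tD\le E(0)+2\kappa_0(t)$.

In $H^{-1}\times L^2$, the pair $(v,d)$ lies within $2\operatorname{dist}(t,\cT)$ of $(v^*,d^*)$. It is therefore continuous in this space. Since its energy is locally bounded, it is weakly continuous in $\mathcal X$.

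It remains to check that the momentum equation and the identity $\partial_td=N-(v\cdot\nabla)d+\Omega_vd$ hold across $\cT$. Test either one with a fixed smooth field, solenoidal in the first case, and integrate from $0$ to $t$. The difference of the two sides is continuous in $t$ and constant on each component of $I$. It takes only countably many values, so it vanishes identically.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LH}]
Fix $(v_0,d_0)\in\mathcal X$ and $\eps>0$, and take the solution of Theorem~\ref{thm:main} with $e\equiv2\eps$. Choose $t_1\in\cT$ with $t_1>0$. Restart at $t_1$ by the same theorem, with $\eps/2$ in place of $\eps$ and a constant profile $e'\in[\eps/2,\eps]$.

For the concatenated solution consider $\Phi(t)=E(t)+\int_0^tD$. Outside a countable set, $\Phi$ equals $E(0)+2\eps$ before $t_1$, and it equals the constant $\Phi(t_1)+e'\le E(0)+2\eps$ after $t_1$. At the exceptional times it is no larger than these values. So, started at any $s\in(0,t_1)\setminus\cT$, this is a Leray--Hopf solution. Different values of $e'$ give different solutions with the same state at time $s$.

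Finally, $E(s)\le E(0)+2\eps$. Weak continuity and \eqref{eq:convex} show that, for small $s$, the state at time $s$ lies within $C\sqrt\eps$ of $(v_0,d_0)$.
\end{proof}

\subsection{Weak limits of equilibria and of flows}

\begin{proof}[Proof of Theorem~\ref{thm:flex}]
If the constants coincide, $T^E$ is symmetric. By \eqref{eq:frame}, the equilibrium equation then passes to weak limits.

Suppose that they do not coincide. In (ii), the given pair is a subsolution on $(0,T)$ with $R=\cR(\partial_tv+\di\Sigma(v,d))$, and its residuals are bounded. Apply Proposition~\ref{prop:iter} with a large constant $G$ and the tolerance $\min\{t,T-t\}/j$. The resulting directors $d_j$ have the required properties.

The same argument with $v=0$, using Remark~\ref{rem:static}, proves (i). Since there are smooth unit fields that are not equilibria, the set of weak equilibria is not sequentially weakly closed.
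\end{proof}

\end{document}
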